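\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\val}{\operatorname{val}}

\title{Cobham's theorem for real numbers:\\ one counter breaks it in every base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subset of $[0,1]$ whose expansions are accepted by finite automata in two
coprime bases is a finite union of rational intervals. This is the real form of
Cobham's theorem.

We show that it fails, in all bases at once, as soon as the automata are given
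one counter that turns once. There is a compact set $K$, of Hausdorff dimension
as close to $1$ as desired, such that every effectively open set containing the
complement of $K$ is accepted by such an automaton in every base. With an
unrestricted counter and a B\"uchi condition, the same holds for effectively
analytic sets.

We then prove that Cobham's theorem survives up to closure: if a set is
context-free in two coprime bases, its closure is a finite union of rational
intervals.
\end{abstract}

\section{Introduction}

Once a base $b\geq 2$ is chosen, numbers become words over
$A_b=\{0,\ldots,b-1\}$, and one may ask which machine accepts a given set of
numbers. The answer usually changes with $b$. Cobham's theorem~\cite{Cob} says
that the exceptions are few: a set of integers accepted by finite automata in two
multiplicatively independent bases is ultimately periodic. These exceptions are
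also easy to detect. Honkala~\cite{Hon} showed that ultimate periodicity is
decidable, and Marsault and Sakarovitch~\cite{MS} obtained a quasilinear
procedure from a description of the minimal automata.

The same rigidity holds for real numbers, whose expansions are infinite words.
For $X\subseteq[0,1]$, let $L_b(X)\subseteq A_b^\omega$ be the set of all
expansions in base $b$ of the elements of $X$. We call $X$ \emph{semilinear} if
it is a finite union of intervals with rational endpoints, possibly reduced to
points.

\begin{theorem}[Boigelot, Brusten, Bruy\`ere~\cite{BBB}]\label{t.bbb}
Let $p$ and $q$ be bases that do not have the same set of prime factors. If
$L_p(X)$ and $L_q(X)$ are accepted by B\"uchi automata, then $X$ is semilinear.
\end{theorem}

For weak deterministic automata, multiplicative independence is
enough~\cite{BBB}. Adamczewski and Bell~\cite{AB} proved the corresponding
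statement for compact self-similar sets, and the two points of view are linked
in~\cite{CLR}.

For Turing machines, on the other hand, the base does not matter. Rigidity thus
stops somewhere in between, and the purpose of this paper is to find where, in
the case of real numbers. (Change of base in the Chomsky hierarchy is studied
for integers in~\cite{Kat}.) One might expect pushdown automata to be on the
rigid side, since they have no apparent means of converting between bases. In
fact much weaker machines are already on the other side.

A \emph{detector} is a nondeterministic real-time automaton with one counter,
which it never increments after having decremented it. It accepts an infinite
word as soon as it reaches a final state.

\begin{theorem}\label{t.xi}
There is a transcendental number $\xi\in[0,1]$ such that, for \emph{every}
base~$b$, the language $L_b([0,1]\setminus\{\xi\})$ is accepted by a detector.
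\end{theorem}

This is not an isolated exception. It comes from a set of large dimension on
which finite automata can do whatever Turing machines can.

\begin{theorem}\label{t.K}
For every $\varepsilon>0$ there is an effectively closed set $K\subseteq[0,1]$ of
irrational numbers, of Hausdorff dimension at least $1-\varepsilon$, such that for
every base~$b$:
\begin{enumerate}
\item[(a)] $L_b([0,1]\setminus K)$ is accepted by a detector;
\item[(b)] every computable map from $A_b^\omega$ to finite or infinite words
coincides on $L_b(K)$ with a finite sequential transducer.
\end{enumerate}
\end{theorem}

For instance, there is a finite transducer that turns the binary expansion of
each $x$ in $K$ into its ternary expansion.

We say that $X$ is \emph{$b$-context-free} if $L_b(X)$ is accepted by a
nondeterministic B\"uchi pushdown automaton. Among the sets that contain the
complement of~$K$, those that are context-free in all bases can be described
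exactly.

\begin{theorem}\label{t.char}
Let $K$ be as in Theorem~\ref{t.K} and let
$[0,1]\setminus K\subseteq X\subseteq[0,1]$.
\begin{enumerate}
\item[(a)] $X$ is accepted by a detector in every base if, and only if, it is
effectively open.
\item[(b)] $X$ is context-free in every base if, and only if, it is effectively
analytic. One counter is then sufficient.
\end{enumerate}
\end{theorem}

In both cases the condition is already necessary for a single base. For these
sets, then, asking for all bases costs nothing more than asking for one. In
particular, some sets that are context-free in every base are not Borel.

All these sets are dense in $[0,1]$. Our last result shows that the failure can
never be seen on the closure.

\begin{theorem}\label{t.clo}
If $X\subseteq[0,1]$ is context-free in two coprime bases, then the closure of
$X$ is semilinear.
\end{theorem}

Thus, for pushdown automata and coprime bases, Cobham's theorem is true for
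closed sets and false for open sets. The positive half extends the theorem
of~\cite{AB}, for such bases, from self-similar to context-free compact sets.

\medskip

Several ingredients are classical. That invalid computations form a context-free
language is due to Hartmanis~\cite{Har}, and a one-turn counter is enough for
this~\cite{BB}. Infinite words defined by the context-free detection of errors
are studied, with no change of base, in~\cite{Ber,AFG}. Serving several bases by
nested intervals is in the spirit of Schmidt's games~\cite{Sch}. The coding of
trees in Theorem~\ref{t.char}(b) follows Finkel~\cite{Fin}. What is new is a way
to give each base a channel of its own, readable by a finite automaton, and to
write on each channel a certificate for all the others.

\medskip

The paper is organised as follows. Section~\ref{s.chan} defines the channels and
shows that they can be written independently. Section~\ref{s.cert} fills them
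with certificates and proves Theorems~\ref{t.xi} to~\ref{t.char}.
Section~\ref{s.clo}, which uses only the preliminaries, proves
Theorem~\ref{t.clo}.

\section{The channels}\label{s.chan}

\subsection{Preliminaries}

\subsubsection{On automata}

A \emph{sequential transducer} is a complete deterministic finite automaton that
outputs a finite word, possibly empty, on each transition. It maps an infinite
word to a finite or infinite word. A map on $A_b^\omega$ is \emph{computable} if
it is realised in the same sense by a Turing machine with a one-way output tape.

A \emph{counter automaton} is a nondeterministic finite automaton with a counter
in~$\N$, initially~$0$. Each move reads one letter, may test whether the counter
is zero, and then changes it by at most~$1$. Detectors are counter automata. By
making their final states absorbing, we may view them as B\"uchi counter
automata. Both classes are closed under union.

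We may allow up to $h$ counter moves per letter, for a fixed $h$. It is enough to
keep the remainder modulo $h$ in the state and the quotient in the counter, and
this creates no additional turn.

\subsubsection{On numbers}

The \emph{value} of $w=w_1w_2\cdots$ in $A_b^\omega$ is
$\val(w)=\sum_{i\geq1}w_ib^{-i}$, so that $L_b(X)=\val^{-1}(X)$. A
\emph{$b$-adic interval of level $n$} is an interval $[ab^{-n},(a+1)b^{-n}]$ with
$a$ an integer.

A base is \emph{primitive} if it is not a perfect power. Distinct primitive bases
are multiplicatively independent. Every base is of the form $b=c^k$ with $c$
primitive, and replacing each digit by $k$ digits is a bijection from
$A_b^\omega$ to $A_c^\omega$ that preserves values. Hence an automaton or a
transducer for base $c$ gives one of the same kind for base $b$. From now on,
$c$ and $d$ denote primitive bases.

A subset of $[0,1]$ is \emph{effectively open} if it is the trace on $[0,1]$ of
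the union of a computably enumerable family of open intervals with rational
endpoints. Its complement is then \emph{effectively closed}. We shall use the
following observation twice. If $W_1\supseteq W_2\supseteq\cdots$ is a computable
sequence of finite unions of cylinders of $A_b^\omega$, then by compactness
\begin{equation}\label{q.comp}
\val\Big(\bigcap_m W_m\Big)=\bigcap_m\val(W_m),
\end{equation}
and this set is effectively closed, uniformly in the sequence.

The set $X$ is \emph{effectively analytic} if $L_b(X)$ belongs to the lightface
class $\Sigma^1_1$. This does not depend on $b$, because equality of values is a
$\Pi^0_1$ relation between expansions in two bases.

\subsection{Definition of the channels}

Fix an integer $\Lambda\geq26$ and, for each primitive base $c$, put
\[
M_c=\Lambda c^2\qquad\text{and}\qquad\sigma_c=M_c\log_2c .
\]
A \emph{slot} is a pair $(c,j)$ with $j\geq1$, and its \emph{scale} is
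$j\sigma_c$. On a word $w$ of $A_c^\omega$, this slot \emph{reads}~$1$ if
$w_{jM_c+1}\geq c/2$, and $0$ otherwise. The scale tells where this digit lies
among the binary digits, since $c^{jM_c}=2^{j\sigma_c}$.

Slots of different bases may have almost the same scale, and we cannot then
expect to control both. We give priority to the smaller base. The slot $(c,j)$ is
\emph{blocked by} $d<c$ if $|j\sigma_c-j'\sigma_d|<5$ for some integer $j'$. It is
\emph{active} if it is not blocked. This is decidable, since it amounts to
comparing integers. The scales of two distinct active slots differ by at
least~$5$.

\begin{lemma}\label{l.maj}
From $c$ one can compute an integer $N_c\geq1$ such that, among any $N_c$
consecutive slots of base $c$, more than half are active.
\end{lemma}

\begin{proof}
Let $d<c$. The number $\theta=\sigma_c/\sigma_d$ is irrational. By Dirichlet's
theorem there are coprime integers $a$ and $Q=Q_d\geq\Lambda d^2$ such that
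$|\theta-a/Q|<1/Q^2$, and they can be found by search.

Consider $Q$ consecutive indices $j=j_0+i$, with $0\leq i<Q$. Modulo $1$, the
points $j_0\theta+ia/Q$ are distinct and equally spaced, and each is within $1/Q$
of the corresponding $j\theta$. If $(c,j)$ is blocked by $d$, then $j\theta$ is
within $5/\sigma_d$ of an integer, so $j_0\theta+ia/Q$ lies in a fixed arc of
length $10/\sigma_d+2/Q$. The number of such indices is at most
\[
\frac{10\,Q}{\sigma_d}+3\ \leq\ \frac{13\,Q}{\Lambda d^2}.
\]
Let $N_c$ be the product of the $Q_d$ for $d<c$, with $N_2=1$. Among $N_c$
consecutive slots, the proportion of blocked ones is at most
$\sum_{d\geq2}13/(\Lambda d^2)<1/2$.
\end{proof}

\begin{definition}
The \emph{$n$-th block} of base $c$ consists of the slots $(c,j)$ with
$(n-1)N_c<j\leq nN_c$. The \emph{channel} of $w\in A_c^\omega$ is the binary word
$\chi_c(w)$ whose $n$-th letter is $1$ if, and only if, more than half of the
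slots of the $n$-th block read $1$ on $w$.
\end{definition}

The map $\chi_c$ is realised by a sequential transducer. This transducer does not
know which slots are active, and by Lemma~\ref{l.maj} it need not: if all the
active slots of a block read the same bit, it outputs that bit.

\subsection{Writing on all the channels at once}

What we want to write on a channel will depend on the number being built. Say
that a map $t\colon A_c^\omega\to\{0,1\}^\omega$ is \emph{causal} if the $n$-th
letter of $t(w)$ depends only on $w_1\cdots w_{n-1}$.

The \emph{zone} of an active slot of scale $s$ is the set of integers
$\{\lfloor s\rfloor,\ldots,\lfloor s\rfloor+4\}$. Zones are pairwise disjoint. Let
$\Phi$ be the set of positive integers that belong to no zone. There are at most
$(T+1)\sum_c1/\sigma_c\leq(T+1)/\Lambda$ slots of scale smaller than $T+1$, and
they can be listed. Hence $\Phi$ is decidable and
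\begin{equation}\label{q.dens}
|\Phi\cap[1,T]|\ \geq\ T-5(T+1)/\Lambda .
\end{equation}

\begin{proposition}\label{p.write}
Let a causal map $t_c$ be given for each primitive base $c$. There is a
continuous map $\varphi\colon\{0,1\}^\Phi\to[0,1]$ such that, for every $z$:
\begin{enumerate}
\item[(i)] in each primitive base $c$, the number $\varphi(z)$ has a unique
expansion $w$, and $\chi_c(w)=t_c(w)$;
\item[(ii)] for $i$ in $\Phi$, the $i$-th binary digit of $\varphi(z)$ is $z_i$.
\end{enumerate}
If the maps $t_c$ are computable, uniformly in $c$, then $\varphi$ is computable.
\end{proposition}

\begin{proof}
We choose the binary digits of $x=\varphi(z)$ from left to right. Those in $\Phi$
are copied from $z$. The five digits of a zone are chosen together, as follows.

Let $(c,j)$ be the active slot of the zone, let $n$ be the number of its block,
and put $s=j\sigma_c$ and $L=jM_c$. The choice will confine $x$ to the interior
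of a $c$-adic interval of level $L$, and thereby determine the first $L$ digits
of $x$ in base~$c$. If $n\geq2$, this has already been done for an active slot
$(c,j')$ of block $n-1$, and $j'M_c\geq n-1$. So the first $n-1$ digits of $x$ in
base $c$ are known. By causality, they determine the $n$-th letter $\beta$ of
$t_c(w)$.

The binary digits chosen so far confine $x$ to a dyadic interval of level
$\lfloor s\rfloor-1$. Its length is at least $2\cdot2^{-s}=2c^{-L}$, so it
contains an interval $[ac^{-L},(a+1)c^{-L}]$. We take the first such interval and
put
\[
J=\begin{cases}
\big(ac^{-L},\,(a+\tfrac14)c^{-L}\big)&\text{if }\beta=0,\\[.5ex]
\big((a+\tfrac34)c^{-L},\,(a+1)c^{-L}\big)&\text{if }\beta=1.
\end{cases}
\]
On $J$, the digit of rank $L+1$ in base $c$ is smaller than $c/4$ in the first
case, and at least $\lfloor3c/4\rfloor\geq c/2$ in the second. So the slot reads
$\beta$. The length of $J$ is $2^{-s-2}>2\cdot2^{-\lfloor s\rfloor-4}$, hence $J$
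contains a closed dyadic interval of level $\lfloor s\rfloor+4$. The first one
gives the five digits of the zone.

The resulting number $x$ is interior to $c$-adic intervals of arbitrarily large
level, so its expansion $w$ in base $c$ is unique. For $c=2$ this gives (ii). All
the active slots of the $n$-th block read the $n$-th letter of $t_c(w)$, and
Lemma~\ref{l.maj} gives (i). Each binary digit of $x$ depends on finitely many
digits of $z$, and every step is effective if the $t_c$ are.
\end{proof}

\begin{corollary}\label{c.dim}
The map $\varphi$ is injective, and its image has Hausdorff dimension at least
$1-5/\Lambda$.
\end{corollary}

\begin{proof}
Injectivity follows from (ii). Let $\mu$ be the image under $\varphi$ of the
uniform measure on $\{0,1\}^\Phi$. By (i) it gives no mass to dyadic rationals.
By (ii) and~\eqref{q.dens}, a dyadic interval of level $T$ has mass at most
$2\cdot2^{-(1-5/\Lambda)T}$. The mass distribution principle applies.
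\end{proof}

\section{The certificates}\label{s.cert}

The set $K$ is obtained in three steps.
\begin{enumerate}
\item We define the trace of a universal machine on a word $w$. A finite
transducer can extract from it any given computable function of $w$.
\item A detector can find out that the channel of $w$ does not carry this trace.
\item One of these computable functions converts $w$ to the other bases and
inspects their channels. So each base can check all the others.
\end{enumerate}
This is not circular, because the trace lags behind the word it describes.

\subsection{The trace of a word}

Fix $c$, and let $f_1,f_2,\ldots$ be the maps computed on $A_c^\omega$ by an
effective list of all Turing machines with output alphabet $\{0,1\}$. Other
output alphabets reduce to this one by a block code.

Let $\mathcal U_c$ be a deterministic Turing machine with one tape, whose cells
are numbered $0,1,2,\ldots$ Initially, cell $0$ holds an end marker and is
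scanned, and cell $i\geq1$ holds $w_i$. The machine never halts. It keeps $w$ on
one track of its tape and simulates all the $f_e$ on $w$, by dovetailing. Some of
its control states carry a label in $\{0,1,*\}$. Whenever $f_e$ outputs a bit
$\beta$, the machine passes through labelled states that spell $*^e\beta$,
possibly with unlabelled states in between. It visits no labelled state
otherwise. Such a machine can be built effectively from $c$.

A cell is described by its symbol together with, if it is scanned, the control
state. Let $\Gamma\supseteq A_c$ be the finite set of these descriptions, and let
$\#$ be a new letter. Let $R_r\in\Gamma^{r+2}$ describe the cells $0,\ldots,r+1$
at time $r$. The \emph{trace} of $w$ is
\[
\tau_c(w)=\#R_0\#R_1\#R_2\cdots
\]
Up to time $r$ the head stays in the cells $0,\ldots,r$. Therefore:
\begin{itemize}
\item $R_r$ depends only on $w_1\cdots w_{r+1}$, and its last letter is $w_{r+1}$;
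\item $R_0=\gamma_0w_1$ for a fixed letter $\gamma_0$;
\item there is a map $g\colon(\Gamma\cup\{\#\})^3\to\Gamma$ such that
$R_{r+1}[k]=g(R_r[k-1],R_r[k],R_r[k+1])$ for $1\leq k\leq r+2$.
\end{itemize}
Here $R[k]$ is the $k$-th letter of $R$, and $R[0]=R[|R|+1]=\#$. Since $R_r$ is
preceded by at least $r+1$ letters, the $m$-th letter of $\tau_c(w)$ depends only
on $w_1\cdots w_{m-1}$.

Choose, effectively in $c$, an integer $\ell\geq1$, a surjection
$\pi\colon\{0,1\}^\ell\to\Gamma\cup\{\#\}$, and a preimage for each letter. Let
$t_c(w)$ be the word $\tau_c(w)$ with each letter replaced by its chosen
preimage. The maps $t_c$ are causal and uniformly computable. Conversely, let
$\delta_c(w)$ be obtained by cutting $\chi_c(w)$ into blocks of length $\ell$ and
applying~$\pi$. The map $\delta_c$ is realised by a sequential transducer that
outputs at most one letter per digit, and outputs its $m$-th letter only after
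reading more than $m$ digits.

\begin{definition}
A word $w\in A_c^\omega$ is \emph{certified} if $\delta_c(w)=\tau_c(w)$. The set
of certified words is denoted by $V_c$.
\end{definition}

\begin{lemma}\label{l.irr}
The value of a certified word is irrational.
\end{lemma}

\begin{proof}
If $w$ is ultimately periodic, so is $\delta_c(w)$. But $\tau_c(w)$ has
infinitely many letters $\#$, with unbounded gaps between them.
\end{proof}

\begin{lemma}\label{l.trans}
Every $f_e$ coincides on $V_c$ with a sequential transducer.
\end{lemma}

\begin{proof}
Each $R_r$ contains exactly one control state. A sequential transducer can thus
extract from $\tau_c(w)$ the sequence of labels. Another one, which counts up to
$e+1$, keeps the bits that are immediately preceded by exactly $e$ letters $*$.
The result is $f_e(w)$. It remains to compose these transducers with $\delta_c$.
\end{proof}

\subsection{Uncertified words are detected}

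\begin{proposition}\label{p.det}
The language $A_c^\omega\setminus V_c$ is accepted by a detector.
\end{proposition}

\begin{proof}
Let $v=\delta_c(w)$. A \emph{row} of $v$ is a nonempty word over $\Gamma$ that
stands between two consecutive letters $\#$. Consider the following conditions.
\begin{description}
\item[C-0] The word $v$ begins with $\#\gamma_0\gamma\#$ for some $\gamma$ in
$\Gamma$.
\item[C-1] For every row of length $n$, the $(n+1)$-th letter after its closing
$\#$ is in $\Gamma$, and the $(n+2)$-th is $\#$.
\item[C-2] For every row $R$ and every $k$ with $1\leq k\leq|R|$, the $k$-th
letter after its closing $\#$ is $g(R[k-1],R[k],R[k+1])$.
\item[C-3] For every $i\geq1$, every row of length $i+1$ whose opening $\#$ is at
position at least $i$ in $v$ ends with $w_i$.
\end{description}
They hold if $v=\tau_c(w)$. Conversely, assume that they hold. By C-0 and C-3,
the word $v$ begins with $\#R_0\#$. Suppose that it begins with
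$\#R_0\#\cdots\#R_r\#$. By C-1 and C-2, there follows a row of length $r+3$ that
agrees with $R_{r+1}$ except perhaps on its last letter. Its opening $\#$ is at
position at least $r+2$, so by C-3 that letter is $w_{r+2}$. By induction,
$v=\tau_c(w)$.

The detector computes $v$ in its finite control and guesses which condition
fails. For C-0 it needs no counter.

For C-1, it chooses a row, increments the counter on each of its letters, and
decrements it on each letter after the closing $\#$. When the counter is empty,
it inspects the next two letters.

For C-2, it chooses a row $R$ and increments the counter on its first $k$
letters, where $k$ is guessed. It stores $g(R[k-1],R[k],R[k+1])$ in its state and
moves to the closing $\#$. It then counts down to the $k$-th letter and compares.

For C-3, it increments the counter on each of the first $i$ digits \emph{of $w$},
where $i$ is guessed, and stores $w_i$. The $i$-th letter of $v$ has not yet been
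output, so every row concerned by C-3 is still to come. The detector chooses a
row whose opening $\#$ is output later, skips its first letter, and decrements
the counter on the others. It accepts if the counter is emptied by the last
letter of the row and this letter is not $w_i$. This never happens on a certified
word, since in $\tau_c(w)$ the only row of length $i+1$ ends with $w_i$.

In each case the counter turns at most once. The detector accepts whenever a
condition fails, and it accepts no certified word.
\end{proof}

\subsection{Every base checks all the others}

\begin{proof}[Proof of Theorem~\ref{t.K}]
Take $\Lambda\geq\max(26,5/\varepsilon)$ and put
\[
K=\bigcap_{c\text{ primitive}}\val(V_c).
\]
By Lemma~\ref{l.irr}, its elements are irrational. The condition that
$\delta_c(w)$ and $\tau_c(w)$ agree on their first $m$ letters defines a finite
union of cylinders, computable from $c$ and $m$. By~\eqref{q.comp}, the set $K$
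is effectively closed.

Apply Proposition~\ref{p.write} to the maps $t_c$. If $\chi_c(w)=t_c(w)$, then
$w$ is certified. So $K$ contains the image of $\varphi$, and its dimension is at
least $1-\varepsilon$ by Corollary~\ref{c.dim}.

It is enough to prove (a) and (b) for a primitive base $c$. An irrational number
has only one expansion, hence $L_c(K)\subseteq V_c$, and (b) follows from
Lemma~\ref{l.trans}.

For (a), we prove the more general claim that $L_c(X)$ is accepted by a detector
whenever $X$ is effectively open and contains $[0,1]\setminus K$. Consider the
machine that enumerates the open intervals defining $X$ while it reads $w$, and
outputs a bit when one of them contains the $c$-adic interval of some prefix of
$w$. It outputs something if, and only if, $\val(w)\in X$. Let $\mathcal T$ be
the transducer given for this machine by Lemma~\ref{l.trans}. An uncertified word
has its value outside $K$, hence in $X$. Therefore
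\begin{equation}\label{q.union}
L_c(X)=(A_c^\omega\setminus V_c)\ \cup\
\{w\mid\mathcal T\text{ outputs at least one letter on }w\}.
\end{equation}
The first set is accepted by a detector, by Proposition~\ref{p.det}, and the
second by a detector that does not use its counter.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.xi}]
The irrational algebraic numbers of $[0,1]$ can be listed as
$\alpha_1,\alpha_2,\ldots$ in such a way that their binary digits are uniformly
computable. If $i$ is the $n$-th element of $\Phi$, let $z_i$ differ from the
$i$-th binary digit of $\alpha_n$. The number $\xi=\varphi(z)$ is computable. It
belongs to $K$, so it is irrational, and it differs from every $\alpha_n$. The
set $[0,1]\setminus\{\xi\}$ is effectively open and contains $[0,1]\setminus K$,
and the claim above applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.char}]
(a) Sufficiency is proved as in~\eqref{q.union}, with $L_b(K)$ in place of $V_c$,
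using (a) and (b) of Theorem~\ref{t.K}. Conversely, suppose that a detector
accepts $L_b(X)$. Let $W_m$ be the set of words on which no run reaches a final
state within $m$ moves. Then $[0,1]\setminus X=\val(\bigcap_mW_m)$, which is
effectively closed by~\eqref{q.comp}.

(b) The existence of an accepting run is a $\Sigma^1_1$ condition, so the
condition is necessary. Assume that $L_b(X)$ is $\Sigma^1_1$. By Kleene's normal
form, there is a tree $T_w\subseteq\N^*$, decidable uniformly relative to $w$,
which has an infinite branch if, and only if, $w\in L_b(X)$. Call a binary word
\emph{marked} if it is of the form $0^{n_1}1\cdots0^{n_k}1$ with
$(n_1,\ldots,n_k)\in T_w$. Then $w\in L_b(X)$ if, and only if, some infinite
binary word has infinitely many marked prefixes.

Let $\rho_n$ be the word of length $2^n$ that tells, for each binary word of
length $n$, whether it is marked. These binary words are taken in increasing
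lexicographic order if $n$ is odd, and in decreasing order if $n$ is even. The
map $w\mapsto\rho_1\#\rho_2\#\cdots$ is computable, so it coincides on $L_b(K)$
with a sequential transducer.

If the entry of $u$ in $\rho_n$ is followed by $h$ entries, then the entries of
$u0$ and $u1$ in $\rho_{n+1}$ are preceded by $2h$ and $2h+1$ entries, in some
order. A counter automaton can therefore follow any infinite binary word of its
choice. It selects an entry of $\rho_1$. After each selection, it counts the
entries that remain in the current list. In the next list it skips two entries
for each unit of the counter, and then selects one of the next two. Its B\"uchi
condition is that it selects infinitely many marked entries.

Composed with the transducer, this gives a B\"uchi counter automaton whose
language agrees with $L_b(X)$ on $L_b(K)$. Its union with the detector of
Theorem~\ref{t.K}(a) accepts exactly $L_b(X)$.
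\end{proof}

\begin{remark}\upshape
If $Z\subseteq\{0,1\}^\Phi$ is $\Sigma^1_1$ and not Borel, then
$([0,1]\setminus K)\cup\varphi(Z)$ is effectively analytic, and its preimage
under $\varphi$ is $Z$. It is thus context-free in every base, and not Borel.
\end{remark}

\begin{remark}\upshape
There is no analogue of Honkala's theorem here, even when a set is presented in
several bases. Let $X_e$ be $[0,1]$ if the $e$-th Turing machine halts, and
$[0,1]\setminus\{\xi\}$ otherwise. This set is effectively open uniformly in $e$,
so~\eqref{q.union} gives a detector for $L_b(X_e)$, computable from $b$ and $e$.
But $X_e$ is semilinear if, and only if, the machine halts.
\end{remark}

\section{The closure of a context-free set}\label{s.clo}

Let $C\subseteq[0,1]$ be closed. A point $\alpha$ of $C$ is an \emph{end} of $C$
if, for some $\eta>0$, one of the intervals $(\alpha,\alpha+\eta)$ and
$(\alpha-\eta,\alpha)$ is disjoint from $C$. Theorem~\ref{t.clo} follows from a
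statement about a single base. Its proof uses the usual decomposition of a
pushdown run at the times below which the stack never returns (see for
instance~\cite{LMS}).

\begin{proposition}\label{p.end}
Let $C$ be the closure of a $b$-context-free set $X$. There is an integer
$m\geq1$ such that $m\alpha\in\Z[1/b]$ for every end $\alpha$ of $C$.
\end{proposition}

\begin{proof}
We may assume that $X$ is not empty. The language $L_b(X)$ is a finite union of
languages $UV^\omega$ with $U$ and $V$ context-free~\cite{CG}. So the set $P$ of
its nonempty finite prefixes is context-free. Take a grammar for $P$ in Greibach
normal form, with axiom $S$, in which every variable derives some word.

Each step of a leftmost derivation produces one digit. For a variable $Y$, let
$\Omega_Y$ be the set of infinite words produced by infinite leftmost derivations
from~$Y$. Then $\Omega_S$ is the set of words whose nonempty prefixes are all in
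$P$. Indeed, one inclusion holds because every partial derivation can be
completed, and the other by K\"onig's lemma. So $\Omega_S$ is the closure of
$L_b(X)$ and, by compactness, $C=\val(\Omega_S)$.

For each $Y$ such that $\Omega_Y$ is not empty, let $\mu_Y^+$ and $\mu_Y^-$ be
the supremum and the infimum of $\val(\Omega_Y)$. These are finitely many real
numbers. Let $m$ be a common denominator of those that are rational.

Let $\alpha\in C$ be such that $(\alpha,\alpha+\eta)\cap C=\emptyset$. Choose an
infinite leftmost derivation from $S$ of a word $w$ of value $\alpha$. After $n$
steps, the sentential form is $w_1\cdots w_n\gamma_n$, where $\gamma_n$ is a
nonempty word of variables. Call $n$ a \emph{stair} if
$|\gamma_{n'}|\geq|\gamma_n|$ for all $n'\geq n$. There are infinitely many
stairs, since the lengths have a minimum on every final segment.

Let $n$ be a stair with $b^{-n}<\eta$, and write $\gamma_n=Y\gamma$. No variable
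of $\gamma$ is ever rewritten, so the word $w'=w_{n+1}w_{n+2}\cdots$ belongs to
$\Omega_Y$. For any other $w''$ in $\Omega_Y$, the word $w_1\cdots w_nw''$
belongs to $\Omega_S$. Its value,
\[
\alpha+b^{-n}\big(\val(w'')-\val(w')\big),
\]
is then in $C$ and smaller than $\alpha+\eta$, hence at most $\alpha$. Thus
$\val(w')=\mu_Y^+$, and
\begin{equation}\label{q.stair}
b^n\alpha-\mu_Y^+\in\Z .
\end{equation}
Two such stairs $n<n'$ have the same variable $Y$, and then
$(b^{n'}-b^n)\alpha$ is an integer. So $\alpha$ is rational.
By~\eqref{q.stair}, $\mu_Y^+$ is rational too, and $mb^n\alpha\in\Z$.

If $(\alpha-\eta,\alpha)\cap C=\emptyset$, the proof is the same with $\mu_Y^-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.clo}]
Let $p$ and $q$ be the two bases, and let $m$ be the product of the two integers
given by Proposition~\ref{p.end}. Every end $\alpha$ of the closure $C$ satisfies
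$m\alpha\in\Z[1/p]\cap\Z[1/q]=\Z$. An endpoint of a connected component of
$[0,1]\setminus C$ is $0$, or $1$, or an end of $C$. So there are finitely many
components, and their endpoints are rational.
\end{proof}

\begin{corollary}
Suppose that $X$ and $[0,1]\setminus X$ are both context-free in two coprime
bases. Then either $X$ is semilinear, or both sets are dense in some common
interval of positive length.
\end{corollary}

\begin{proof}
The boundary of $X$ in $[0,1]$ is the intersection of two closures, so it is
semilinear. Either it contains an interval of positive length, or it is a finite
set of rational numbers.
\end{proof}

\section{Conclusion and future work}

For real numbers, Cobham's theorem is lost at the first step beyond finite
automata. One counter with one turn is enough to define a transcendental number
in all bases, although the automata never convert anything: they only check a
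conversion that the number carries in its own digits. For coprime bases, rigidity
remains at the level of closures.

Two questions are not answered here. The first is whether Theorem~\ref{t.clo}
holds for all multiplicatively independent bases. For the bases $6$ and $12$,
Proposition~\ref{p.end} only places the ends in $\frac1m\Z[1/6]$, and does not
bound their number.

The second concerns integers: is a subset of $\N$ that is context-free in two
multiplicatively independent bases always ultimately periodic? Our construction
does not refute this. The certificate for a digit is written after that digit,
and must in turn be certified in the other bases. An infinite word has room for
all these certificates, but a finite word has none for the last ones.

\begin{thebibliography}{99}

\bibitem{AB}
B.~Adamczewski and J.~Bell.
An analogue of Cobham's theorem for fractals.
\emph{Trans. Amer. Math. Soc.}, 363:4421--4442, 2011.

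\bibitem{AFG}
J.-M.~Autebert, Ph.~Flajolet, and J.~Gabarr\'o.
Prefixes of infinite words and ambiguous context-free languages.
\emph{Inform. Process. Lett.}, 25:211--216, 1987.

\bibitem{BB}
B.~S.~Baker and R.~V.~Book.
Reversal-bounded multipushdown machines.
\emph{J. Comput. System Sci.}, 8:315--332, 1974.

\bibitem{Ber}
J.~Berstel.
Every iterated morphism yields a co-CFL.
\emph{Inform. Process. Lett.}, 22:7--9, 1986.

\bibitem{BBB}
B.~Boigelot, J.~Brusten, and V.~Bruy\`ere.
On the sets of real numbers recognized by finite automata in multiple bases.
\emph{Log. Methods Comput. Sci.}, 6(1), 2010. arXiv:1001.2508.

\bibitem{CLR}
\'E.~Charlier, J.~Leroy, and M.~Rigo.
An analogue of Cobham's theorem for graph directed iterated function systems.
\emph{Adv. Math.}, 280:86--120, 2015.

\bibitem{Cob}
A.~Cobham.
On the base-dependence of sets of numbers recognizable by finite automata.
\emph{Math. Systems Theory}, 3:186--192, 1969.

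\bibitem{CG}
R.~S.~Cohen and A.~Y.~Gold.
Theory of $\omega$-languages I: Characterizations of $\omega$-context-free
languages.
\emph{J. Comput. System Sci.}, 15:169--184, 1977.

\bibitem{Fin}
O.~Finkel.
Borel hierarchy and omega context free languages.
\emph{Theoret. Comput. Sci.}, 290:1385--1405, 2003.

\bibitem{Har}
J.~Hartmanis.
Context-free languages and Turing machine computations.
In \emph{Proc. Sympos. Appl. Math.}, volume~19, pages 42--51. Amer. Math. Soc.,
1967.

\bibitem{Hon}
J.~Honkala.
A decision method for the recognizability of sets defined by number systems.
\emph{RAIRO Theor. Informatics and Appl.}, 20:395--403, 1986.

\bibitem{Kat}
I.~Kats\'anyi.
Sets of integers in different number systems and the Chomsky hierarchy.
\emph{Acta Cybernetica}, 15:121--137, 2001.

\bibitem{LMS}
C.~L\"oding, P.~Madhusudan, and O.~Serre.
Visibly pushdown games.
In \emph{FSTTCS 2004}, LNCS 3328, pages 408--420. Springer, 2004.

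\bibitem{MS}
V.~Marsault and J.~Sakarovitch.
Ultimate periodicity of b-recognisable sets: a quasilinear procedure.
In \emph{Developments in Language Theory}, LNCS 7907, pages 362--373. Springer,
2013.

\bibitem{Sch}
W.~M.~Schmidt.
On badly approximable numbers and certain games.
\emph{Trans. Amer. Math. Soc.}, 123:178--199, 1966.

\end{thebibliography}

\end{document}
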